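\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary proof of high order weak convergence\\ for L\'evy-driven SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Tankov's error bound for moment
matching approximations of L\'evy-driven stochastic differential equations,
under the original assumptions and in any dimension. The proof uses neither the
backward Kolmogorov equation of the SDE nor the derivatives of its flow. One
Euler step acts on the vector of derivatives of a test function through a
matrix which is polynomial in the noise, and a single application of the
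Cauchy--Schwarz inequality then controls all these derivatives at once. We
deduce the convergence rates of the 3-moment scheme and of the schemes of
arbitrary order, and check that the nodes required by the latter always exist.
\end{abstract}

\medskip
\noindent Key words: L\'evy-driven stochastic differential equation, weak
approximation, moment matching, Lindeberg method, gradient bound.

\medskip
\noindent 2020 Mathematics Subject Classification: Primary 60H35, Secondary
65C30, 60G51.

\section{Introduction}

Consider a L\'evy process $Z$ in $\R^d$ with characteristic triplet
$(0,\nu,\gamma)$, the truncation function being $z1_{|z|\le1}$, and the
$\R^m$-valued solution of
\begin{equation}\label{sde}
X_t=x+\int_0^t h(X_{s-})\,dZ_s,\qquad t\in[0,1],
\end{equation}
where $h:\R^m\to\R^{m\times d}$ is Lipschitz. The quantity to be approximated
is $E[f(X_1)]$ for a smooth function $f$.

The Euler scheme \cite{PT} requires the increments of $Z$, which often cannot
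be simulated. Jump-adapted schemes avoid this by modifying the small jumps.
Rubenthaler \cite{Ru} replaces them by a drift, and Kohatsu-Higa and Tankov
\cite{KT}, following Asmussen and Rosi\'nski \cite{AR}, by a Brownian motion.
Tankov \cite{Ta} replaces $\nu$ by a finite measure $\hat\nu$ with the same
moments of orders $2,\dots,n-1$. He shows that the weak error is at most
\begin{equation}\label{intro}
C\int |z|^n\,|d\nu-d\hat\nu| .
\end{equation}
When the small jumps are stable-like with index $\alpha$, he deduces schemes
with error $O(\lambda^{1-n/\alpha})$ for arbitrarily large $n$, where $\lambda$
is the expected number of jumps.

The difficulty lies in \eqref{intro}. Its proof in \cite{Ta} applies It\^o's
formula to $u(t,x)=E[f(X_1)\mid X_t=x]$, and relies on Lemmas 11 and 13 of
\cite{KT} for moment estimates, for the $C^{1,n}$ regularity of $u$, for bounds
on its derivatives and for its backward equation. The extension by
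Kohatsu-Higa, Ortiz-Latorre and Tankov \cite{KOT} takes the same route. Such
regularity is usually obtained by differentiating the stochastic flow $n$ times
and estimating the derivative processes by induction with Burkholder-type
inequalities \cite{BGR}, by quoting the theory of flows \cite{BQ}, or by
solving the backward equation in H\"older-type spaces \cite{Mi}.

In this paper we prove \eqref{intro} without the function $u$. We compare the
Euler schemes of the two equations, and let the time step $\tau$ tend to zero
at the end. Let $Q$ be the Euler transition operator, and $Dg$ the vector of
all partial derivatives of $g$ of orders $1$ to $n$. The whole regularity
theory is replaced by the inequality
\begin{equation}\label{key}
|DQg|^2\le e^{C\tau}\,Q\big(|Dg|^2\big).
\end{equation}
It follows from the chain rule, the Cauchy--Schwarz inequality and the fact
that the moments of $Z_\tau$ are $O(\tau)$. The same fact gives the moment
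estimates.

Several ingredients are borrowed. The telescoping argument is Lindeberg's, in
the operator form of Trotter \cite{Tr}; its use for L\'evy-driven SDEs,
together with a one-step bound on polynomial weights, appears in
\cite{TK,KOT}. Pag\`es and Sagna \cite{PS} propagate low order regularity
directly through Euler transition operators. Inequality \eqref{key} is a
discrete relative of the Bakry--\'Emery gradient bound \cite{BGL} and of the
higher order estimates obtained for diffusions by Bernstein's method \cite{BL}.
The interpolation between two infinitely divisible laws in Lemma
\ref{onestep} is of the kind studied in \cite{HPS}. Our contribution is the
direct derivation of \eqref{key} for all orders at once, and the resulting
proof of \eqref{intro}. The schemes themselves are Tankov's.

Section \ref{s2} contains the proof of the error bound. Section \ref{s3}
applies it to the 3-moment scheme and discusses rate-optimality, and Section
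\ref{s4} treats the schemes of arbitrary order.

\section{The error bound for moment matching approximations}\label{s2}

We use Euclidean norms and write $\jp x=(1+|x|^2)^{1/2}$. Fix integers $n\ge3$
and $p\ge0$, put $q=n+p$, and let $Dg=(\partial^\beta g)_{1\le|\beta|\le n}$.
Our regularity assumption is the following.
\begin{description}
\item[$\mathbf{(H_{n,p})}$] The functions $f$ and $h$ are of class $C^n$, the
derivatives of $h$ of orders $1$ to $n$ are bounded,
$|Df(x)|\le K\jp x^p$ for some $K$, and
$\int_{|z|>1}|z|^{2q}\nu(dz)<\infty$.
\end{description}
This covers both alternatives in \cite{Ta}. Assumption $\mathbf{(H_n)}$ there
is the case $p=0$. Assumption $\mathbf{(H'_n)}$ there (polynomial growth of
$Df$, and all moments of $\nu$) implies $\mathbf{(H_{n,p})}$ for some $p$. The
next statement therefore contains \cite[Proposition 1]{Ta}.

\begin{proposition}\label{main}
Assume $\mathbf{(H_{n,p})}$. Let $\hat Z$ be a L\'evy process with triplet
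$(0,\hat\nu,\gamma)$ such that $\hat\nu=\nu$ on $\{|z|>1\}$ and
\begin{equation}\label{match}
\int z^\beta\,\hat\nu(dz)=\int z^\beta\,\nu(dz),\qquad 2\le|\beta|\le n-1 .
\end{equation}
Let $\hat X$ solve \eqref{sde} with $\hat Z$ in place of $Z$. Then
\[
\big|E[f(X_1)]-E[f(\hat X_1)]\big|\le CK\jp x^{q}\,\Delta,
\qquad \Delta:=\int|z|^n\,|d\nu-d\hat\nu|,
\]
where $C$ depends only on $n,p,h,\gamma,\nu$ and the dimensions.
\end{proposition}

Throughout this section, $C$ denotes a constant of this kind, which may change
from line to line. In particular it depends neither on $\hat\nu$ nor on the
time step $\tau\in(0,1]$. Define
\[
Qg(x)=E[g(x+h(x)Z_\tau)],\qquad \hat Qg(x)=E[g(x+h(x)\hat Z_\tau)] .
\]
Since $h$ has linear growth,
\begin{equation}\label{growth}
\jp{x+h(x)z}\le C\jp x\jp z .
\end{equation}
The two processes have the same mean $b=E[Z_1]=\gamma+\int_{|z|>1}z\,\nu(dz)$.

\begin{lemma}\label{poly}
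Let $R$ be a polynomial on $\R^d$ of degree at most $2q$, with $R(0)=1$ and
coefficients bounded by $L$ in absolute value. Then $E[R(Z_\tau)]\le
e^{CL\tau}$ and $E[R(\hat Z_\tau)]\le e^{CL\tau}$.
\end{lemma}

\begin{proof}
A L\'evy process has a finite moment of order $2q$ when its L\'evy measure has
one on $\{|z|>1\}$ \cite[Theorem 25.3]{Sa}. By the L\'evy--Khintchine formula,
the cumulants of $\hat Z_\tau$ are $\tau b_i$ and $\tau\int
z^\beta\hat\nu(dz)$, $2\le|\beta|\le2q$. They are bounded by $C\tau$, because
\eqref{match} with $|\beta|=2$ gives
\[
\int|z|^{j}\hat\nu(dz)\le\int|z|^2\nu(dz)+\int_{|z|>1}|z|^{2q}\nu(dz),
\qquad 2\le j\le 2q .
\]
A moment of positive order is a sum of nonempty products of cumulants. Hence
$|E[\hat Z_\tau^\beta]|\le C\tau$ for $1\le|\beta|\le2q$, and $E[R(\hat
Z_\tau)]\le1+CL\tau$. The choice $\hat\nu=\nu$ gives the claim for $Z$.
\end{proof}

\begin{lemma}[Stability]\label{stab}
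\begin{enumerate}
\item[(i)] For $j=0,\dots,q$, the function $w_j(x)=\jp x^{2j}$ satisfies
$Qw_j\le e^{C\tau}w_j$ and $\hat Qw_j\le e^{C\tau}w_j$.
\item[(ii)] If $g\in C^n$ and $|Dg|^2/w_p$ is bounded, then $Qg\in C^n$ and
\eqref{key} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As a function of $z$,
\[
\frac{w_j(x+h(x)z)}{w_j(x)}
=\Big(1+\frac{2x\cdot h(x)z}{\jp x^2}+\frac{|h(x)z|^2}{\jp x^2}\Big)^{j}
\]
is a polynomial of degree at most $2q$, equal to $1$ at $z=0$, with
coefficients bounded uniformly in $x$. Apply Lemma \ref{poly}.

(ii) By the chain rule there is a square matrix $M(x,z)$, not depending on $g$,
such that
\[
D_x\big[g(x+h(x)z)\big]=M(x,z)\,(Dg)(x+h(x)z).
\]
Each entry of $M$ is a sum of products of at most $n$ derivatives, of orders
$1$ to $n$, of the components of $x\mapsto x+h(x)z$. Each such derivative is
affine in $z$, with bounded coefficients. So the entries of $M$ are polynomials
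in $z$ of degree at most $n$, with coefficients bounded uniformly in $x$. For
$z=0$ the map is the identity, so $M(x,0)=I$.

By \eqref{growth}, $g(x+h(x)z)$ and its $x$-derivatives up to order $n$ are
$O(\jp z^{q})$, locally uniformly in $x$. Thus $Qg\in C^n$, and we may
differentiate under the expectation. For any unit vector $v$, the
Cauchy--Schwarz inequality gives
\begin{align*}
|v\cdot DQg(x)|^2
&=\big|E\big[(M(x,Z_\tau)^{\top}v)\cdot (Dg)(x+h(x)Z_\tau)\big]\big|^2\\
&\le E\big[|M(x,Z_\tau)^{\top}v|^2\big]\;Q\big(|Dg|^2\big)(x).
\end{align*}
Now $z\mapsto|M(x,z)^{\top}v|^2$ is a polynomial of degree at most $2n$, equal
to $1$ at $z=0$, with coefficients bounded uniformly in $x$ and $v$. By Lemma
\ref{poly} the first factor is at most $e^{C\tau}$. Take the supremum over $v$.
\end{proof}

\begin{lemma}[Error of one step]\label{onestep}
If $g\in C^n$ and $|Dg|^2\le w_p$, then
$|Qg(x)-\hat Qg(x)|\le C\tau\Delta\jp x^{q}$.
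\end{lemma}

\begin{proof}
Fix $x$ and put $\varphi(y)=g(x+h(x)y)$. By \eqref{growth},
\begin{equation}\label{phi}
|\partial^\beta\varphi(y)|\le C\jp x^{q}\jp y^p,\qquad 1\le|\beta|\le n .
\end{equation}
The generator of $Z$ acts on $\varphi$ by
\[
A\varphi(y)=b\cdot\nabla\varphi(y)
+\int\big\{\varphi(y+z)-\varphi(y)-z\cdot\nabla\varphi(y)\big\}\,\nu(dz),
\]
and the generator $\hat A$ of $\hat Z$ by the same formula with $\hat\nu$. The
functions $A\varphi$ and $\hat A\varphi$ are continuous and $O(\jp y^p)$. In
their difference only $|z|\le1$ contributes. Expand the braces by Taylor's
formula in $z$. The terms of degrees $2,\dots,n-1$ cancel by \eqref{match}, and
\eqref{phi} bounds the remainder. This gives
\begin{equation}\label{gen}
|(A-\hat A)\varphi(y)|\le C\Delta\jp x^q\jp y^p .
\end{equation}

Take $Z$ and $\hat Z$ independent. For $s,t\in[0,1]$ put $Y_{s,t}=Z_s+\hat Z_t$
and $G(s,t)=E[\varphi(Y_{s,t})]$. Lemma \ref{poly} gives
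$E[\jp{Y_{s,t}}^{2q}]\le C$. By It\^o's formula in each time variable,
\[
\partial_sG=E[A\varphi(Y_{s,t})],\qquad
\partial_tG=E[\hat A\varphi(Y_{s,t})].
\]
Indeed, the compensated jump integrals are square integrable martingales, since
$|\varphi(y+z)-\varphi(y)|=O(\jp y^p|z|\jp z^p)$, and the right-hand sides are
continuous in $(s,t)$ by stochastic continuity and uniform integrability. So
$G$ is $C^1$, and
\[
Qg(x)-\hat Qg(x)=G(\tau,0)-G(0,\tau)
=\int_0^\tau E\big[(A-\hat A)\varphi(Y_{s,\tau-s})\big]\,ds .
\]
It remains to insert \eqref{gen}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
By linearity we may take $K=1$. Let $\tau=1/N$.

\smallskip\noindent\textit{Step 1: comparison of the Euler schemes.}
If $|Dg|^2\le a\,w_p$, the two parts of Lemma \ref{stab} give $|DQg|^2\le
e^{2C\tau}a\,w_p$. Therefore $|DQ^kf|^2\le Cw_p$ for all $k\le N$. Also, by
Jensen's inequality and Lemma \ref{stab}(i), $\hat Q^k(\jp\cdot^q)\le(\hat
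Q^kw_q)^{1/2}\le C\jp\cdot^q$ for $k\le N$. By Lemma \ref{onestep}, each of the
$N$ terms in
\[
Q^Nf-\hat Q^Nf=\sum_{k=0}^{N-1}\hat Q^{N-1-k}(Q-\hat Q)\,Q^kf
\]
is bounded at $x$ by $C\tau\Delta\jp x^q$. Hence
\begin{equation}\label{euler}
|Q^Nf(x)-\hat Q^Nf(x)|\le C\Delta\jp x^q\qquad\text{for every }N .
\end{equation}

\smallskip\noindent\textit{Step 2: passage to the limit.}
We need only the convergence of the Euler scheme, without a rate, and we recall
the usual argument. Let $\eta(t)=\lfloor Nt\rfloor/N$, and let $X^N$ start at
$x$ and satisfy $dX^N_t=h(X^N_{\eta(t-)})\,dZ_t$. Then
$Q^Nf(x)=E[f(X^N_1)]$. Lemmas \ref{poly} and \ref{stab}(i) give
$E|X^N_t-X^N_{\eta(t)}|^2\le C\jp x^2/N$. The function
$e(t)=E|X_t-X^N_t|^2$ is bounded on $[0,1]$, since a Lipschitz equation driven
by a square integrable L\'evy process has a solution bounded in $L^2$
\cite[Section 6.2]{Ap}. Writing $Z_t$ as $bt$ plus a martingale and using the
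It\^o isometry, we get
\[
e(t)\le C\int_0^tE|X_s-X^N_{\eta(s)}|^2ds\le C\int_0^te(s)\,ds+C\jp x^2/N .
\]
By Gronwall's lemma, $X^N_1\to X_1$ in $L^2$. As $f^2/w_{p+1}$ is bounded,
Lemma \ref{stab}(i) shows that $f(X_1^N)$ is bounded in $L^2$, hence uniformly
integrable. So $Q^Nf(x)\to E[f(X_1)]$. In the same way $\hat Q^Nf(x)\to
E[f(\hat X_1)]$, and we let $N\to\infty$ in \eqref{euler}.
\end{proof}

\begin{remark}
Estimating $DQg$ by the triangle inequality would bring in $E|Z_\tau|$, which
need not be $O(\tau)$, and the resulting bound could not be iterated $1/\tau$
times. Squaring produces a polynomial in $Z_\tau$, so that only signed moments
occur. Its degree $2n$ matches the moment assumption in $\mathbf{(H_{n,0})}$.
\end{remark}

\section{Matching three moments}\label{s3}

In the rest of the paper $\nu\neq0$, the measure $\hat\nu=\nu_\eps$ is finite,
with mass $\lambda_\eps$, and $X^\eps$ denotes the corresponding solution
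$\hat X$. Its driver is a compound Poisson process plus the drift
$\gamma-\int_{|z|\le1}z\,\nu_\eps(dz)$. Between jumps $X^\eps$ follows an ODE,
which, as in \cite{Ta}, we take to be solved exactly. We write
\[
\sigma_\eps^2=\int_{|z|\le\eps}|z|^2\nu(dz),\qquad l(r)=\nu(\{|z|>r\}).
\]

Let $\eps\le1$ and $\rho=\rho(z)=|z|/\eps$. The 3-moment scheme of \cite{Ta}
trades a jump $z$ with $|z|\le\eps$ for the two jumps $\pm z/\rho$, with
weights $(\rho^2\pm\rho^3)/2\ge0$:
\begin{equation}\label{three}
\nu_\eps=1_{|z|>\eps}\,\nu+\int_{0<|z|\le\eps}
\Big\{\frac{\rho^2+\rho^3}{2}\,\delta_{z/\rho}
+\frac{\rho^2-\rho^3}{2}\,\delta_{-z/\rho}\Big\}\,\nu(dz).
\end{equation}
The measure in braces has mass $\rho^2$, and it integrates a homogeneous
polynomial $P$ of degree $2$ or $3$ to $P(z)$. So \eqref{match} holds with
$n=4$, and
\begin{equation}\label{threeest}
\lambda_\eps=l(\eps)+\eps^{-2}\sigma_\eps^2,\qquad
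\int|z|^4|d\nu-d\nu_\eps|\le2\eps^2\sigma_\eps^2 .
\end{equation}
Stable-like behavior of the small jumps is expressed by the condition
\begin{description}
\item[$\mathbf{(H-\alpha)}$] $l(r)\sim c\,r^{-\alpha}$ as $r\to0$, for some
$c>0$ and $\alpha\in(0,2)$.
\end{description}
Under this condition, Fubini's theorem gives, for $j\ge2$ and $\eps\to0$,
\begin{equation}\label{asym}
\int_{|z|\le\eps}|z|^j\nu(dz)=\int_0^\eps jr^{j-1}\{l(r)-l(\eps)\}\,dr
=\Big(\frac{c\alpha}{j-\alpha}+o(1)\Big)\eps^{j-\alpha}.
\end{equation}

\begin{corollary}[{\cite[Corollaries 2 and 3]{Ta}}]
Assume $\mathbf{(H_{4,p})}$. As $\eps\to0$, the error
$|E[f(X_1)]-E[f(X^\eps_1)]|$ of the scheme \eqref{three} is
$o(\lambda_\eps^{-1})$. Under $\mathbf{(H-\alpha)}$ it is
$O(\lambda_\eps^{1-4/\alpha})$.
\end{corollary}

\begin{proof}
By Proposition \ref{main} and \eqref{threeest}, the error is
$O(\eps^2\sigma_\eps^2)$. For the first claim, note that
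$\eps^2\lambda_\eps=\int(\eps^2\wedge|z|^2)\nu(dz)$ is bounded and that
$\sigma_\eps\to0$. For the second, \eqref{asym} gives
$\eps^2\sigma_\eps^2=O(\eps^{4-\alpha})$ and
$\lambda_\eps\sim\frac{2c}{2-\alpha}\eps^{-\alpha}$.
\end{proof}

\paragraph{Rate-optimality}
No measure of the same mass improves the order of the bound \eqref{intro}. For
$n=4$, the following estimate, combined with \eqref{threeest} and
\eqref{asym}, gives \cite[Proposition 3]{Ta}. As there, the statement concerns
the bound and not the weak error itself.

\begin{proposition}\label{opt}
Assume $\mathbf{(H-\alpha)}$. For all sufficiently large $\lambda$ and every
positive measure $\nu'$ of mass at most $\lambda$,
\[
\int|z|^n|d\nu-d\nu'|\ge(c/3)^{n/\alpha}\,\lambda^{1-n/\alpha}.
\]
\end{proposition}

\begin{proof}
Take $r=(c/(3\lambda))^{1/\alpha}$, so that $l(r)\ge2\lambda$ for large
$\lambda$. The integral over $\{|z|>r\}$ is at least $r^n(l(r)-\lambda)\ge
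r^n\lambda$.
\end{proof}

\section{Schemes of arbitrary order for stable-like processes}\label{s4}

Let now $d=1$, and assume that each tail of $\nu$ is stable-like:
\begin{description}
\item[$\mathbf{(H'-\alpha)}$] As $r\to0$, $r^\alpha\nu((r,\infty))\to c_+$ and
$r^\alpha\nu((-\infty,-r))\to c_-$, where $\alpha\in(0,2)$ and
$c:=c_++c_->0$.
\end{description}
Define the probability measure
\[
\mu^*(dy)=\frac{2-\alpha}{c}\,|y|^{1-\alpha}
\big(c_+1_{0<y\le1}+c_-1_{-1\le y<0}\big)\,dy .
\]
Fix $k\ge0$. Given nodes $y_0<\dots<y_k$, let $\ell_0,\dots,\ell_k$ be their
Lagrange polynomials. Call the nodes \emph{admissible} if they are nonzero and
$a_i^*:=\int\ell_i\,d\mu^*>0$ for all $i$. This is the requirement of
\cite{Ta}, because the $a_i^*$ are the only weights on these nodes which
reproduce the moments of $\mu^*$ of orders $0,\dots,k$. For admissible nodes,
Tankov's scheme reads
\begin{equation}\label{high}
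\nu_\eps=1_{|z|>\eps}\,\nu+\frac{\sigma_\eps^2}{\eps^2}\sum_{i=0}^k
\frac{a_i^\eps}{y_i^2}\,\delta_{\eps y_i},\qquad
a_i^\eps=\frac1{\sigma_\eps^2}\int_{|z|\le\eps}\ell_i(z/\eps)\,z^2\,\nu(dz).
\end{equation}
In \cite{Ta} the existence of admissible nodes is left to be verified in each
case. It holds in general; the rest of the next proposition is
\cite[Proposition 4]{Ta}, with essentially the same argument.

\begin{proposition}\label{ho}
Assume $\mathbf{(H'-\alpha)}$. Admissible nodes exist for every $k$. For any
admissible nodes and all small $\eps$, the measure $\nu_\eps$ is positive,
agrees with $\nu$ on $\{|z|>1\}$, and has the same moments as $\nu$ of orders
$2,\dots,k+2$ on $\{|z|\le1\}$. Moreover, for some $C_1>0$,
\[
\lambda_\eps\sim C_1\eps^{-\alpha},\qquad
\int|z|^{k+3}|d\nu-d\nu_\eps|=O(\eps^{k+3-\alpha}).
\]
\end{proposition}

\begin{proof}
Since $\mu^*$ has infinite support, its orthogonal polynomial of degree $k+1$
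has $k+1$ distinct real zeros, and for these nodes the Gauss weights
$\int\ell_i\,d\mu^*$ are positive \cite[Sections 3.3 and 3.4]{Sz}. The weights
are continuous functions of the nodes. If one node equals $0$, we move it
slightly and obtain admissible nodes.

Now fix any admissible nodes. The computation \eqref{asym} applies on each
half-line, with $c_\pm$ in place of $c$. It gives, for $j\ge0$,
\[
\frac1{\sigma_\eps^2}\int_{|z|\le\eps}(z/\eps)^jz^2\nu(dz)\longrightarrow
\frac{(2-\alpha)(c_++(-1)^jc_-)}{(j+2-\alpha)\,c}=\int y^j\mu^*(dy).
\]
Hence $a_i^\eps\to a_i^*>0$, and $\nu_\eps$ is positive for small $\eps$. It
agrees with $\nu$ on $\{|z|>1\}$ once $\eps\le1$ and $\eps\max_i|y_i|\le1$. The
identity $\sum_iy_i^j\ell_i(y)=y^j$ yields
\[
\sigma_\eps^2\sum_ia_i^\eps(\eps y_i)^j=\int_{|z|\le\eps}z^{j+2}\nu(dz),
\qquad 0\le j\le k,
\]
which is the moment condition; for $j=0$ it says that $\sum_ia_i^\eps=1$.
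Finally,
\begin{gather*}
\lambda_\eps=l(\eps)+\frac{\sigma_\eps^2}{\eps^2}\sum_i\frac{a_i^\eps}{y_i^2},\\
\int|z|^{k+3}|d\nu-d\nu_\eps|\le
\eps^{k+1}\sigma_\eps^2\big(1+\max_i|y_i|^{k+1}\big),
\end{gather*}
and $\sigma_\eps^2\sim\frac{c\alpha}{2-\alpha}\eps^{2-\alpha}$ by
\eqref{asym}.
\end{proof}

\begin{corollary}[{\cite[Corollary 4]{Ta}}]
Assume $\mathbf{(H'-\alpha)}$ and $\mathbf{(H_{k+3,p})}$. For any admissible
nodes, the scheme \eqref{high} satisfies
\[
\big|E[f(X_1)]-E[f(X_1^\eps)]\big|
=O\Big(\lambda_\eps^{\,1-\frac{k+3}{\alpha}}\Big)\qquad\text{as }\eps\to0 .
\]
\end{corollary}

\begin{proof}
Combine Proposition \ref{ho} with Proposition \ref{main} for $n=k+3$, whose
constant does not depend on $\eps$.
\end{proof}

By Proposition \ref{opt}, these schemes too are rate-optimal for the bound
\eqref{intro}.

\end{document}
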